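# Optimal regimes of passively recycled gravitational wave detectors for multiple source types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the least circulating power with which a laser interferometer can reach a prescribed quantum noise curve. The minimum is taken over all passive recycling networks, any number of carriers and all stationary linear readouts. Radiation pressure, optical rigidity, input squeezing and readout loss are treated exactly. The answer is an explicit integral, and it is attained by an interferometer with no unstable mode. We deduce the form of every optimal compromise between any number of source types, and the exact power needed to serve all sources in a band at once. As an example, the best previously tabulated inspiral–burst tuning of Kondrashov et al. can be reshaped, at the same power and with no loss at any frequency, so that its sensitivity to a millisecond pulsar rises from 25% to 92% of the technical-noise limit.

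## I. Introduction

A ground-based gravitational wave (GW) detector has one noise curve and many kinds of sources. Binary inspirals need low noise at low and medium frequencies, bursts need a broad band, and pulsars need low noise in narrow lines. Signal recycling redistributes the quantum noise among these frequencies. It does so through the optical resonance and through the optical rigidity, which changes the dynamics of the test masses [2].

Kondrashov, Simakov, Khalili and Danilishin [1] scanned the three parameters of an interferometer with one signal recycling mirror. They found a tuning within 0.5% of the best single-mirror signal-to-noise ratio (SNR) for both inspirals and bursts. A third source type was more expensive. Reaching half of the technical-noise limit for one pulsar cost 16% of the inspiral SNR and 25% of the burst SNR.

Richer configurations have since been studied. They include frequency-dependent squeezing and readout [3,4], negative optical inertia [5], paired carriers aimed at broadband sources and pulsars [6], and computer-generated layouts [7]. Most recently, Yasir [8] optimized passive circuits of up to seven resonators for a kilohertz signal under an inspiral constraint. Each of these studies works within a chosen family, so none shows how much better another network could be.

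The known general limits leave this question open. Mizuno's theorem [9] bounds the integrated shot-noise sensitivity, but neglects optical rigidity. The energetic quantum limit [10], its refinements [11,12] and the loss limit [13] hold at each frequency separately. Causality, however, ties the rigidity at one frequency to the optical coupling at all others. Miao et al. [11] proposed to exploit the rigidity by shaping it with filters, without determining how far this can go.

Here we solve the broadband problem with that constraint included. The main result is Eq. (18), the exact minimal power for an arbitrary noise curve. The general idea of bounding all passive networks by analyticity is due to Bode and Fano, and has been applied to axion detectors [14]. Pairing an extremal problem with a dual one is standard in the theory of Hardy spaces [15]. To our knowledge, the optomechanical inequality (10), the solution (18) and their consequences are new.

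The paper is organized as follows. Section II describes the quantum noise of a general passive interferometer. Section III derives the minimal power. Section IV treats the simultaneous detection of binaries, bursts and other sources. Section V compares with Ref. [1] for pulsars, and Sec. VI concludes. The notation is listed in Table I.

**Table I.** Notation.

| Symbol | Meaning |
|---|---|
| $M$, $L$ | Reduced mass and arm length |
| $J=4\omega_pW/(McL)$ | Normalized circulating power, summed over carriers |
| $\Omega$ | Signal frequency |
| $a\in(0,1]$ | Least input quadrature variance (vacuum: $a=1$) |
| $b=(1-\eta)/\eta$ | Readout loss for quantum efficiency $\eta$ |
| $\Sigma$, $N$ | Normalized quantum and technical noise |

## II. Quantum noise of passively recycled interferometers

As in Refs. [1,2], we use free test masses and the single-mode approximation for the arms. Write the strain noise as

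$$S^h(\Omega)=\frac{4\hbar}{ML^2\Omega^4}\,[\Sigma(\Omega)+N(\Omega)].\tag{1}$$

The standard quantum limit is $\Sigma=2\Omega^2$. Technical forces and displacements enter the equation of motion together with the signal, so $N$ does not depend on the optics. (Reference [1] attaches a rigidity-dependent factor to the displacement noise. The comparison in Sec. V holds with either convention.)

A passive network conserves the number of sideband photons. Let $\hat c_j(\omega)$ be its ingoing modes, where $j$ labels the ports and $\omega$ is the offset from the carrier. The radiation pressure force is

$$\hat F=\sqrt{\frac{\hbar M}{2\pi}}\sum_j\int\big[f_j(\omega)\hat c_j(\omega)+\text{h.c.}\big]\,d\omega .\tag{2}$$

The same force equals $\sqrt{\hbar MJ/2}\,(\hat a+\hat a^\dagger)$, where $\hat a$ is the arm mode. Since $[\hat a,\hat a^\dagger]=1$, the coupling density $k(\omega)=\|f(\omega)\|^2$ obeys

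$$\int_{-\infty}^{\infty}k\,d\omega=\pi J .\tag{3}$$

Several carriers simply add their densities.

The Kubo formula gives the optical rigidity $R_{FF}$. The test mass response is $-1/(MD)$, where

$$D(z)=z^2-\frac{R_{FF}(z)}{M}=z^2+\frac1\pi\int\frac{\omega k(\omega)\,d\omega}{\omega^2-z^2},\qquad \operatorname{Im}z>0.\tag{4}$$

On the real axis $\operatorname{Im}D=(k_+-k_-)/2$, with $k_\pm=k(\pm\Omega)$. A single recycling mirror gives $k=J\gamma/[\gamma^2+(\omega+\delta)^2]$, and Eq. (4) then returns the rigidity of Ref. [1].

We admit every $k\ge0$ for which $k$ and $R_{FF}$ are bounded, as they are for any finite set of damped cavities. Unstable configurations are admitted too, because the feedback that stabilizes them does not change the signal-referred noise [2,12].

Put $f_+=f(\Omega)$, $f_-=f^*(-\Omega)$ and $\hat c_\pm=\hat c(\pm\Omega)$. For the normalized displacement $\hat X$ and signal force $F_s$, the equations of motion are

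$$-D\hat X=f_+\!\cdot\hat c_++f_-\!\cdot\hat c_-^\dagger+F_s,\qquad 
\hat c_+^{\rm out}=\hat c_++if_+^*\hat X,\qquad \hat c_-^{{\rm out}\dagger}=\hat c_-^\dagger-if_-^*\hat X.\tag{5}$$

Detection adds vacuum noise of relative power $b$ to each output. A stationary linear estimate of $F_s$ combines the detected upper and lower sidebands with coefficient vectors $-m_+$ and $-m_-$. The estimate must be unbiased, and it must commute with itself at different times. These two conditions read

$$i\big(\langle f_+,m_+\rangle-\langle f_-,m_-\rangle\big)=D,\qquad \|m_+\|=\|m_-\|.\tag{6}$$

An internal loss is a port on which $m_\pm$ vanishes, so all our lower bounds cover internal losses as well.

By Eq. (5), the input field enters the estimate with coefficients $n_\pm=f_\pm-m_\pm$. Equation (6) and the formula for $\operatorname{Im}D$ imply $\|n_+\|=\|n_-\|$. Define

$$u=\|n_\pm\|,\qquad v=\|m_\pm\|,\qquad p_\pm=\langle n_\pm,m_\pm\rangle .$$

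Then every interferometer satisfies, at each frequency,

$$k_\pm=u^2+v^2+2\operatorname{Re}p_\pm,\qquad D=i(p_+-p_-),\qquad |p_\pm|\le uv,\qquad \Sigma\ge2au^2+2bv^2.\tag{7}$$

Because $\|n_+\|=\|n_-\|$, the input noise is a single quadrature. Squeezing that quadrature gives equality in the last relation. We allow ideal filters for the squeezing and readout angles [3].

One explicit readout will be useful. Take $m_\pm=\mp iDf_\pm/[\sqrt{k_\pm}(\sqrt{k_+}+\sqrt{k_-})]$. It gives

$$\Sigma=(a+b)\frac{|D|^2}{k_{\rm eff}}+2a\sqrt{k_+k_-},\qquad k_{\rm eff}=\tfrac12\big(\sqrt{k_+}+\sqrt{k_-}\big)^2.\tag{8}$$

Finally, finite networks approximate any admissible $k$. Convolving $k$ with a narrow Lorentzian and discretizing gives a finite sum of Lorentzians with the same area, converging to $k$ in $L^1$ and $L^2$. Such a sum describes several detuned carriers. After a unitary change of modes, it also describes one arm mode coupled to auxiliary cavities.

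The rigidities then converge in $L^2$, hence almost everywhere along a subsequence. Wherever $k_++k_->0$, a small change of $m_\pm$ restores Eq. (6), if necessary with the help of an uncoupled port. The noise curves therefore converge as well.

## III. Optical power required for a given noise curve

### A. Sum rules

For $\xi\ge0$ define $H(\xi)\ge0$ by $(1+aH)(1+bH)=\cosh^2\xi$. Its derivative is

$$H'(\xi)=\frac{\sinh2\xi}{a+b+2abH}=\frac{\sinh2\xi}{\sqrt{(a+b)^2+4ab\sinh^2\xi}},\tag{9}$$

which increases from $0$ to $\infty$.

Write an arbitrary complex number as $G=-i\cosh\zeta$, with $\xi=\operatorname{Re}\zeta\ge0$. Then $|iG-1|+|iG+1|=2\cosh\xi$, and Eq. (7) gives

$$\begin{aligned}2\operatorname{Re}(GD)-k_+-k_-&=2\operatorname{Re}[(iG-1)p_+-(iG+1)p_-]-2u^2-2v^2\\&\le4uv\cosh\xi-2u^2-2v^2\\&\le H(\xi)\,(2au^2+2bv^2)\le H(\xi)\,\Sigma .\end{aligned}\tag{10}$$

The last line uses $2uv\cosh\xi\le(1+aH)u^2+(1+bH)v^2$.

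For $\xi>0$, equality holds throughout exactly when the squeezing is optimal and

$$(1+aH)u^2=(1+bH)v^2,\qquad p_+=uv\,\frac{\sinh(\zeta^*/2)}{\sinh(\zeta/2)},\qquad p_-=-uv\,\frac{\cosh(\zeta^*/2)}{\cosh(\zeta/2)}.\tag{11}$$

Substitute these values into Eq. (7) and put $A=2uv\sinh\xi$. The result is

$$D=\frac{iA}{\sinh\zeta},\qquad \Sigma=\frac{2A}{H'(\xi)}.\tag{12}$$

Now let $G(z)$ be analytic and bounded in the upper half-plane, with $G=O(1/z)$, $G(-z^*)=G^*(z)$ and $\Omega^2\operatorname{Re}G$ integrable. Both $G$ and $D-z^2$ belong to the Hardy space $H^2$, so their product integrates to zero along the real axis. Integrating Eq. (10) and using Eq. (3), we obtain

$$\pi J\ge\int_0^\infty\big[2\Omega^2\operatorname{Re}G-H(\xi)\Sigma\big]\,d\Omega .\tag{13}$$

The rigidity has dropped out. Each $G$ thus gives a sum rule that holds for every passive interferometer, and it remains to find the best one.

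### B. The minimal power

Call a target curve $\Sigma$ *admissible* if $1/\Sigma$ is measurable, bounded, bounded away from zero on bounded intervals, and proportional to a Gaussian at large $\Omega$. The last condition means that almost nothing is demanded above the observation band.

For real $g$ and $\kappa\ge0$, set

$$e=\Omega^2-\tfrac12g^2,\quad A=\sqrt{e^2+\kappa^2},\qquad s=y^2+\tfrac12g^2,\quad B=\sqrt{s^2+\kappa^2}.\tag{14}$$

Define $\xi(\Omega)$, $\nu(\Omega)$ and $\Psi$ by

$$H'(\xi)=\frac{2A}{\Sigma},\qquad \nu=\frac{2\xi}{\pi A},\qquad \Psi(A,\Sigma)=2A\xi-\Sigma H(\xi).\tag{15}$$

Here $\xi$ extends to a smooth odd function of $A/\Sigma$ with logarithmic growth. Hence $0<\nu\le\text{const}/\Sigma$, including where $A=0$. Note also that $\partial\Psi/\partial\Sigma=-H(\xi)$.

The two parameters are fixed by

$$\mu\equiv\int_0^\infty\frac{dy}{B}-\int_0^\infty\nu\,d\Omega\ \ge0,\qquad \kappa\mu=0,\tag{16}$$

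$$g=\int_0^\infty e\,\nu\,d\Omega-\int_0^\infty\Big(1-\frac sB\Big)dy .\tag{17}$$

**Main result.** *For every admissible curve, Eqs. (16) and (17) have exactly one solution. The least power at which a passive interferometer has quantum noise not exceeding $\Sigma$ is*

$$\boxed{\ \mathcal J[\Sigma]=\frac1\pi\int_0^\infty\Psi(A,\Sigma)\,d\Omega+\frac{g^3}{3}-\int_0^\infty(B-s)\,dy\ }\tag{18}$$

*It is attained by an interferometer with one input port, one output port and no growing mode.*

Without loss, $\sinh2\xi=2aA/\Sigma$ and $\Psi=A(2\xi-\tanh\xi)$. For weak coupling, $\kappa=0$ and $g\to0$, so that $\pi\mathcal J\to(a+b)\int\Omega^4d\Omega/\Sigma$. This is Mizuno's theorem.

### C. Derivation

*1. Existence of the parameters.* Consider the rectangle $|g|\le R$, $0\le\kappa\le R^2/2$ with $R$ large. There $A\le\Omega^2+R^2$. Since $\xi\le\text{const}\,(A/\Sigma)^{1/4}$, we have $\int\xi\,d\Omega=O(R^{1/2})$.

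Let $\Delta$ be the left side of Eq. (17) minus the right side. We have $|e\nu|\le2\xi/\pi$. At $|g|=R$ we also have

$$0\le\int_0^\infty(1-s/B)\,dy\le\int_0^\infty\frac{\kappa^2\,dy}{2s^2}<0.3R .$$

So $\Delta>0$ at $g=R$ and $\Delta<0$ at $g=-R$. At $\kappa=R^2/2$, $\int\nu\,d\Omega=O(R^{-3/2})$ while $\int dy/B\ge\pi/2R$, so $\mu>0$.

In any fixed units, project the map $(g,\kappa)\mapsto(g-\Delta,\ \kappa-\min(\mu,1))$ onto the rectangle. This map is continuous, including at the origin, where $\mu=+\infty$. Brouwer's theorem gives a fixed point, and by the signs just found it solves Eqs. (16) and (17). The origin is never a solution, since $\Delta<0$ there.

*2. The extremal functions.* Take any solution. For $z$ in the first quadrant define

$$Y(z)=iz\left[\int_0^\infty\frac{\nu\,d\Omega}{z^2-\Omega^2}+\frac{\mu}{z^2-g^2/2}-\int_0^\infty\frac{dy}{B\,(z^2+y^2)}\right].\tag{19}$$

Let $A(z)$ be either square root of $(z^2-g^2/2)^2+\kappa^2$, and put

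$$\zeta=AY,\qquad G=-i\cosh\zeta,\qquad D=\frac{iA}{\sinh\zeta}.\tag{20}$$

Both $G$ and $D$ are even in $A$, and therefore single-valued. Step 5 will show that this $D$ is the response (4) of a network.

On the real axis $\operatorname{Re}Y=\pi\nu/2$, so $\operatorname{Re}\zeta=\xi$ for $A>0$. On the imaginary axis $\operatorname{Im}Y=-\pi/2B$, so $\operatorname{Im}\zeta=-\pi/2$ for $A=B$. Thus $G$ and $D$ are real on the imaginary axis, and they extend by reflection to the upper half-plane.

*3. Behavior at infinity.* Put $x=z^2-g^2/2$ and take the branch $A=x+\kappa^2/2x+\dots$ Using Eq. (16) and $\pi/2z=\int_0^\infty dy/(x+s)$, we find

$$\zeta-\frac{i\pi}2=iz\left[\int_0^\infty\frac{A-x+e}{x-e}\,\nu\,d\Omega-\int_0^\infty\frac{A-x+B-s}{B\,(x+s)}\,dy\right],$$

where $A=A(z)$. The term with $\mu$ drops out because $\kappa\mu=0$.

The apparent pole at $x=-s$ cancels, so the second integral is analytic at $x=\infty$. The first is a Cauchy integral whose density is smooth and rapidly decreasing at large $\Omega$. Both can therefore be expanded uniformly in the closed quadrant.

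By Eq. (17), the coefficient of $1/x$ in the bracket is $g$. By Eq. (16), the coefficient of $1/x^2$ is

$$t=\int_0^\infty A^2(\Omega)\,\nu\,d\Omega-\int_0^\infty(B-s)\,dy .$$

Since $G=\sinh(\zeta-i\pi/2)$ and $D=A/\cosh(\zeta-i\pi/2)$, it follows that

$$G=\frac{ig}{z}+\frac{i(t+g^3/3)}{z^3}+O(z^{-5}),\qquad D=z^2+O(z^{-2}).\tag{21}$$

*4. Absence of poles.* This step uses only Eq. (16). First let $\kappa>0$.

Near a bounded segment of the real axis, $Y=O(|\ln\operatorname{Im}z|)$ and $\operatorname{Im}A=O(\operatorname{Im}z)$. Moreover, $\operatorname{Re}Y$ differs by $o(1)$ from the Poisson integral of $\pi\nu/2$. Hence $\operatorname{Re}\zeta$ lies between two positive constants there, and $G$ and $D$ are bounded near the segment.

Now count the zeros of the analytic function $E=\sinh\zeta/A=i/D$. Use a large quarter circle whose lower side runs just above the real axis.

- On the lower side $\operatorname{Re}\zeta>0$, so $\arg\sinh\zeta=\operatorname{Im}\zeta+\operatorname{Arg}(1-e^{-2\zeta})$ is a continuous branch. It runs from $-\pi/2$ to approximately $\pi/2$, while $\arg A$ stays near zero.
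- On the arc $E\simeq i/z^2$, so the argument returns to $-\pi/2$.
- On the imaginary axis $E=-i\cosh(\operatorname{Re}\zeta)/B$, whose argument is constant.

The winding number is zero. So $E$ has no zeros, and $D$ has no poles.

If $\kappa=0$, replace it by a small $\kappa'>0$ and spread the mass $\mu$ uniformly over an interval of length $\kappa'/|g|$ around $|g|/\sqrt2$. Rescale the resulting density $\nu'$ by a factor tending to one, so that Eq. (16) holds. On the real axis the new functions satisfy

$$|G'|\le\cosh(\pi A'\nu'/2),\qquad |D'|\le2/(\pi\nu').$$

On bounded intervals these bounds are uniform in $\kappa'$, as are the estimates on a large arc. By the maximum principle, $G'$ and $D'$ are uniformly bounded in half-discs. The same is then true of their limits $G$ and $D$.

In both cases $G$ and $D-z^2$ are bounded and belong to $H^2$.

*5. Lower bound and attainment.* Integrating $z^2G$ around a large half-disc and using Eq. (21) gives

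$$2\int_0^\infty\Omega^2\operatorname{Re}G\,d\Omega=\pi(t+g^3/3).$$

The right side of Eq. (13) therefore equals $\pi\mathcal J[\Sigma]$. This proves the lower bound.

To attain it, define $u$, $v$ and $p_\pm$ by Eq. (11), with $2uv\sinh\xi=A$. By Eq. (12) they reproduce both the function $D$ and the target $\Sigma$. Choose scalars $n_\pm$ and $m_\pm$ with moduli $u$ and $v$ and with $n_\pm^*m_\pm=p_\pm$. Set $f_\pm=n_\pm+m_\pm$. Then Eq. (6) holds.

The resulting density obeys $k_++k_-=2\operatorname{Re}(GD)-H\Sigma$. It is bounded, and it decays rapidly because $\operatorname{Re}(GD)=A\operatorname{Re}\coth\zeta$. Also $\operatorname{Im}D=(k_+-k_-)/2$ and $D-z^2\in H^2$, so $D$ is exactly the response (4) of this density.

Thus Eq. (10) is an equality almost everywhere, and $J=\mathcal J[\Sigma]$. Since $1/D=-iE$ is analytic in the upper half-plane, the interferometer has no growing mode.

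*6. Uniqueness.* Two solutions give the same minimal power. The network built from the first must therefore saturate Eq. (10) for both $G_1$ and $G_2$.

By Eq. (11), the phases of $iG-1$ and $iG+1$ then agree for the two functions. These phases determine $G$ wherever $\operatorname{Re}G_1\ne0$, which is a set of positive measure. Hence $G_1\equiv G_2$ by the uniqueness theorem for $H^2$ [15]. Equation (21) fixes $g$, and Eq. (15) fixes $A$ and so $\kappa$. This completes the derivation.

Two consequences are used below. First, for curves with a common upper bound on $1/\Sigma$ of the admissible type, the parameters stay in a fixed rectangle. By uniqueness they depend continuously on $\Sigma$ under convergence in measure.

Second, apply Eq. (13), with the function $G$ of the curve $\Sigma$, to the optimal network of another curve $\tilde\Sigma$. This gives

$$\pi\mathcal J[\tilde\Sigma]\ge\pi\mathcal J[\Sigma]-\int_0^\infty H(\xi)\,(\tilde\Sigma-\Sigma)\,d\Omega .\tag{22}$$

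So $H(\xi)/\pi$ is the marginal cost, in power, of lowering the noise at a given frequency.

## IV. Binary and burst sources

### A. Optimal compromises

Let the sources be observed in a finite band, on which $N$ lies between positive constants. Their SNRs have the form

$$\rho_j^2=\int\frac{w_j(\Omega)\,d\Omega}{N+\Sigma},\qquad j=1,\dots,r,\tag{23}$$

with bounded weights $w_j\ge0$. The models of Ref. [1] give $w\propto\Omega^{5/3}$ for inspirals and $w\propto\Omega^3$ for bursts, each on its own interval. A pulsar is represented by a narrow window.

We consider curves with $\Sigma_{\min}\le\Sigma\le\Sigma_{\max}$ in the band and a fixed admissible continuation outside it. With sufficiently wide limits this costs arbitrarily little.

To see this, add to any interferometer a tuned carrier of small power $\epsilon$. The rigidity does not change. With the old readout, the noise grows by $O(\epsilon)$. With the readout (8), it is bounded by a polynomial in $\Omega$. Use the better of the two at each frequency, and raise the result to a small $\Sigma_{\min}$. This gives a curve of our class with $\mathcal J\le J+\epsilon$ and almost the same SNRs.

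Call a curve with $\mathcal J[\Sigma]\le J$ *optimal* if no other such curve improves every $\rho_j$.

*The attainable set of vectors $(\rho_1,\dots,\rho_r)$ is compact. For each optimal curve there are numbers $\lambda_0,\dots,\lambda_r\ge0$, not all zero, such that at almost every frequency in the band*

$$\Sigma(\Omega)\ \text{ maximizes }\ \frac{\sum_{j\ge1}\lambda_jw_j}{N+\sigma}-\lambda_0\Psi(A,\sigma)\ \text{ over }\ \sigma\in[\Sigma_{\min},\Sigma_{\max}],\tag{24}$$

*where $A$ is the function (14) belonging to that curve.*

We use the Lyapunov–Aumann theorem [16]. Let $\Phi(\Omega,\sigma)$ be a bounded vector function, measurable in $\Omega$ and continuous in $\sigma$. Then the integrals $\int\Phi(\Omega,\Sigma(\Omega))\,d\Omega$ over all curves of our class form a compact convex set. Also, any fraction $\epsilon$ of a vector integral is the integral over some subset occupying that fraction of the band.

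For compactness, take a sequence of feasible curves, and pass to a subsequence along which $(g,\kappa)$ and the SNRs converge. Apply the theorem to $\Phi=(w_j/(N+\sigma),\,\nu,\,e\nu,\,\Psi)$, evaluated at the limiting parameters. Some curve has exactly the limiting integrals. It satisfies Eqs. (16) and (17) with these parameters, so it is feasible and has the limiting SNRs.

For Eq. (24), change an optimal $\Sigma$ into $\tilde\Sigma$ on a set of measure $O(\epsilon)$, moving along a straight line $\Sigma_\tau$, $0\le\tau\le1$. Equation (22) and the continuity of the parameters give

$$\pi\,\frac{d\mathcal J}{d\tau}=-\int H(\xi_\tau)(\tilde\Sigma-\Sigma)\,d\Omega .$$

As $\epsilon\to0$, $A_\tau\to A$ uniformly. Since $\partial\Psi/\partial\Sigma=-H$, we obtain

$$\pi\,\delta\mathcal J=\int\delta\Psi\,d\Omega+o(\epsilon),\qquad \delta\Psi=\Psi(A,\tilde\Sigma)-\Psi(A,\Sigma).$$

The vectors $(-\int\delta\Psi\,d\Omega,\ \delta\rho_1^2,\dots,\delta\rho_r^2)$, taken over all $\tilde\Sigma$, form a convex set containing zero. None of them has all components positive. Otherwise, switching to $\tilde\Sigma$ on a suitable small subset would raise every SNR and lower the power. A hyperplane therefore separates this set from the open positive orthant. Its normal supplies the $\lambda_j$, and testing on arbitrary subsets of the band gives Eq. (24).

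For $\lambda_0>0$, put $w=\sum_{j\ge1}\lambda_jw_j/\lambda_0$. Between the two limits, the optimal curve satisfies

$$\sqrt{H(\xi)}\left[N+\frac{2A}{H'(\xi)}\right]=\sqrt w,\qquad \Sigma=\frac{2A}{H'(\xi)}.\tag{25}$$

Without loss, the first equation is simply $N\sinh\xi+aA/\cosh\xi=\sqrt{aw}$. For weak coupling it becomes a water-filling rule, which spends no light at frequencies where $w<(a+b)\Omega^4$.

For given source priorities, and apart from ties in Eq. (24), three numbers $\lambda_0$, $g$ and $\kappa$ thus specify the curve. They are constrained by Eqs. (16), (17) and $\mathcal J=J$. This is as many parameters as were scanned in Ref. [1], but the family now contains the optimum over all passive networks. If the equations have several solutions, their SNRs must be compared.

### B. All sources at once

If the waveforms are unknown, one can require that every source in the band retain at least a fraction $\theta$ of its technical-noise-limited SNR. By Eq. (23), this is equivalent to

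$$\Sigma\le\sigma N,\qquad \sigma=\theta^{-2}-1 .$$

The infimum of the required power is therefore $\mathcal J[\sigma N]$, with $1/\Sigma$ taken to zero outside the band. Indeed, the extra carrier of Sec. IV A raises the noise by $O(\epsilon)$, which by Eq. (22) lowers $\mathcal J$ by at most $O(\epsilon)$.

The limit $\sigma\to0$ can be evaluated in closed form. Let the band have width $\Delta\Omega$, let $b>0$, and put $\ell=\ln(1/\sigma)$. Look for a solution with $\kappa=0$ and $g<0$ of order $\ell$.

In the band, $A=-e\simeq g^2/2$ and $\xi=\ell+O(\ln\ell)$. By the intermediate value theorem, Eq. (17) has a root $g\simeq-2\ell\Delta\Omega/\pi$. Equation (16) holds for it, because

$$\mu\simeq\frac{\pi/\sqrt2-2}{|g|}>0 .$$

Since $\Sigma H=O(A)$, Eq. (18) gives $\mathcal J\simeq|g|^3/2-|g|^3/3=|g|^3/6$. The best simultaneous guarantee at high power is therefore

$$\theta^{-2}-1=\exp\left[-\frac{\pi}{2}\,\frac{(6J)^{1/3}}{\Delta\Omega}\,\big(1+o(1)\big)\right].\tag{26}$$

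For $b=0$ we have $\xi\simeq\ell/2$, and the exponent doubles.

Without rigidity, Eq. (7) imposes the floor $\Sigma\ge2\sqrt{ab}\,\Omega^2$ at any power, because $|D|\le2uv$. Optimal rigidity removes this floor and makes the improvement exponential in $J^{1/3}$. Equation (26) also shows that the filter shaping proposed in Ref. [11] remains limited by power, even without loss, if the filters are passive.

## V. High-frequency periodic sources

The freedom to shape $k$ removes most of the three-source trade-off of Ref. [1]. We show this with an explicit, non-optimal design that can be checked by hand. It uses no squeezing, and has the same $J$ and $\eta$ as the reference. We assume only $J\le3\times10^8\,{\rm s}^{-3}$, which covers the Advanced LIGO design. Narrow-band gains for pulsars were obtained earlier with added carriers in Ref. [6].

Start from the tuning "O" of Ref. [1]. It has $\Gamma=\sqrt{\gamma^2+\delta^2}=3100\,{\rm s}^{-1}$, $\beta=\arctan(\delta/\gamma)=0.80$ and homodyne angle $\phi=-0.44$. Put $\omega_*=\Omega/\Gamma$ and $K=k_++k_-$. Its back-action noise is $K$, and its shot noise is $|D|^2/(\eta k_\phi)$, where

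$$K=\frac{2J\cos\beta}{\Gamma}\,\frac{1+\omega_*^2}{\omega_*^4+2\omega_*^2\cos2\beta+1},\qquad 
\frac{k_\phi}{K}=\frac{\cos^2(\beta+\phi)+\omega_*^2\cos^2\phi}{1+\omega_*^2}.$$

For $\omega_*\ge2$ we have $K/|D|<1.1\times10^{-3}$. Whatever the correlation between the two noises, the total is then within 0.3% of the shot noise.

We now change $k$ by a function that is even in $\omega$. By Eq. (4), this leaves the rigidity unchanged.

First, for $\omega_*\ge3$, subtract $0.055K$ from both $k_+$ and $k_-$, and use the readout (8). In this range

$$\frac{|k_+-k_-|}{K}=\frac{2\omega_*\sin\beta}{1+\omega_*^2}<0.431 .$$

Both densities therefore stay positive, and

$$k_{\rm eff}>\tfrac12\Big(0.89+\sqrt{0.89^2-0.431^2}\Big)K>0.834K,\qquad k_\phi<0.825K .$$

The margin exceeds 1%, so the noise does not increase. The area removed from Eq. (3) is

$$0.11J\left[\arctan\frac{\cos\beta}{3-\sin\beta}+\arctan\frac{\cos\beta}{3+\sin\beta}\right]>0.052J .$$

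Second, add this area equally to $k_+$ and $k_-$ in a window 1 Hz wide around 1065.4 Hz. This is the GW frequency of the pulsar J0034-0534 used in Ref. [1]. In the window $k_{\rm eff}>8.27\times10^{-3}J$, whereas $k_\phi=9.39\times10^{-5}J$ at its center.

The last term of Eq. (8) adds less than 0.4%, so the quantum noise at the pulsar frequency falls by a factor of at least 87. At all remaining frequencies we keep the original readout, and the noise is unchanged.

The tabulated pulsar ratio of 0.25 at "O" implies $\Sigma/N<15.66$, allowing for rounding. The new design therefore has $\Sigma/N\le0.18$. The same calculation with a 10 Hz window gives a reduction factor of at least 8.7. Table II collects the results.

**Table II.** SNRs normalized as in Ref. [1]: to the single-mirror maxima for inspirals and bursts, and to the technical-noise limit for the pulsar.

| Regime | Inspirals | Bursts | Pulsar |
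|---|---|---|---|
| Ref. [1], "O" | 0.995 | 0.995 | 0.25 |
| Ref. [1], "P" | 0.989 | 0.989 | 0.30 |
| Ref. [1], "R" | 0.84 | 0.75 | 0.50 |
| Reshaped, 10 Hz window | ≥ 0.995 | ≥ 0.995 | ≥ 0.59 |
| Reshaped, 1 Hz window | ≥ 0.995 | ≥ 0.995 | ≥ 0.92 |

## VI. Conclusion

Equation (18) decides exactly which quantum noise curves a passive interferometer can reach at a given power. It extends Mizuno's theorem to arbitrary optical rigidity, with radiation pressure, squeezing and readout loss included. It reduces the multi-source problem over all such interferometers to the pointwise rule (24) and a few scalar equations, for any technical noise budget.

The lower bound holds in the presence of internal losses and imperfect filters. Attainment assumes ideal filters and, as in Ref. [1], losses lumped into $\eta$. Internal losses and a limited number of cavities will reduce the gains, especially in narrow windows and in the regime of Eq. (26). We have not evaluated the optimum numerically for a particular detector.

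Active elements such as internal squeezers [17], additional mechanical oscillators, time-dependent tunings and signals near the free spectral range lie outside the model. For such schemes, Eq. (18) gives the passive benchmark to be surpassed.
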